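# Anosov diffeomorphisms on all infra-nilmanifolds modeled on Lie groups associated to graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deré and Mainkar characterized the infra-nilmanifolds with an Anosov diffeomorphism among those whose rational Lie algebra is the standard form of a 2-step graph Lie algebra. They asked for a characterization for arbitrary lattices. We give an explicit one for every graph, nilpotency class, real and rational form, and holonomy group. We deduce it from a criterion valid for all infra-nilmanifolds, which also shows that the existence of an Anosov diffeomorphism on an infra-nilmanifold is decidable.

## 1. Introduction

### 1.1 Setting

Let $M=\Gamma\backslash N$ be an infra-nilmanifold. Let $\mathfrak n$ be the rational Lie algebra spanned by $\log(\Gamma\cap N)$, and let $H\le\operatorname{Aut}(\mathfrak n)$ be the finite image of the rational holonomy representation. Put $V=\mathfrak n/[\mathfrak n,\mathfrak n]$. A field as a subscript denotes extension of scalars. The group $\operatorname{Aut}(\mathbb C)$ acts semilinearly on $\mathfrak n_{\mathbb C}$ and $V_{\mathbb C}$, and $\tau$ denotes complex conjugation.

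Call $\varphi\in\operatorname{Aut}(\mathfrak n)$ *admissible* if it commutes with $H$ and its characteristic polynomial has integer coefficients and constant term $\pm1$. We use the following result throughout.

**Theorem 0** (Dekimpe–Verheyen [DV, Theorem A]). *$M$ admits an Anosov diffeomorphism if and only if some admissible automorphism has no eigenvalue of modulus $1$.*

Let $\mathcal G$ be a finite simple graph with vertex set $S$, and let $c\ge2$. The Lie algebra $\mathfrak n^K_{\mathcal G,c}$ is the free $c$-step nilpotent Lie algebra over $K$ on $S$, modulo the relations $[\alpha,\beta]=0$ for non-adjacent $\alpha,\beta$. Let $N_{\mathcal G,c}$ be the simply connected Lie group with Lie algebra $\mathfrak n^{\mathbb R}_{\mathcal G,c}$.

Write $\alpha\prec\beta$ if every neighbour of $\alpha$ other than $\beta$ is a neighbour of $\beta$. This is a preorder. Its equivalence classes are the *coherent components* [DaM], and they form a set $\Lambda$. Two components $\lambda,\mu$, possibly equal, are *adjacent* if an edge joins a vertex of $\lambda$ to a vertex of $\mu$. In that case any two distinct vertices $\alpha\in\lambda$ and $\beta\in\mu$ are adjacent.

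### 1.2 The best previous results

Explicit characterizations were known in the following cases.

| Authors | Graph | Class | Rational form | Holonomy |
|---|---|---|---|---|
| Porteous [Po] | edgeless | abelian | unique | any |
| Dekimpe–Deré [DD] | complete | any | unique | any |
| Dani–Mainkar [DaM] | any | 2 | standard | trivial |
| Deré–Mainkar [DM] | any | 2 | standard | any |
| Deré–Witdouck [DW] | any | any | any | trivial |

Here "standard" means $\mathfrak n\cong\mathfrak n^{\mathbb Q}_{\mathcal G,c}$. Question 2 of [DM] asks for a characterization for all infra-nilmanifolds modeled on $N_{\mathcal G,2}$. The theorem of [DW] settles this for nilmanifolds only.

For general nilmanifolds, Cornulier [Co] expresses the Anosov property through the existence of a suitable $\mathbb Q$-anisotropic torus in $\operatorname{Aut}(\mathfrak n)$.

### 1.3 The theorem for graphs

Assume only that $\mathfrak n_{\mathbb C}\cong\mathfrak n^{\mathbb C}_{\mathcal G,c}$. Such an identification makes $S$ a basis of $V_{\mathbb C}$. It gives a decomposition $V_{\mathbb C}=\bigoplus_{\lambda\in\Lambda}V_\lambda$, where $V_\lambda$ is spanned by $\lambda$. Call the identification *adapted* if both $H$ and $\operatorname{Aut}(\mathbb C)$ permute the spaces $V_\lambda$. Adapted identifications always exist (Lemma 6). Fix one.

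Let $E$ be the algebra of rational endomorphisms of $V$ that are scalar on each $V_\lambda$. Let $R\subset\operatorname{End}(V)$ be the algebra generated by $E$ and $H$. It is semisimple (§3). Decompose
$$V=W_1\oplus\dots\oplus W_k,\qquad (W_j)_{\mathbb R}=\bigoplus_{y\in Y_j}U_y,$$
where the $W_j$ are the isotypic components of the $R$-module $V$, and the $U_y$ are simple $R_{\mathbb R}$-modules. Define
$$\Lambda_y=\{\lambda:(U_y)_{\mathbb C}\cap V_\lambda\neq0\},\qquad w_j=\frac{\dim W_j}{\gcd\{\dim U_y:y\in Y_j\}}.$$
Make $Y=\bigsqcup_jY_j$ into a graph by joining $y\ne y'$ when some member of $\Lambda_y$ is adjacent to some member of $\Lambda_{y'}$. For $J\subset\{1,\dots,k\}$, let $Y_J$ be the subgraph induced on $\bigcup_{j\in J}Y_j$.

**Theorem 1.** *Suppose $\mathfrak n_{\mathbb C}\cong\mathfrak n^{\mathbb C}_{\mathcal G,c}$. Then $M$ admits an Anosov diffeomorphism if and only if*
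$$\sum_{j\in J}w_j>c\quad\text{for every non-empty }J\text{ such that }Y_J\text{ is connected.}$$

This covers every row of the table and removes all the restrictions in it. For $H=1$, the $W_j$ correspond to the Galois orbits on $\Lambda$, and the $w_j$ are the weights that [DW] attaches to these orbits.

**Corollary 2.** *Let $M$ be any infra-nilmanifold modeled on $N_{\mathcal G,c}$.*

*(a) We have $w_j=|Y_j|$. Thus $M$ admits an Anosov diffeomorphism if and only if every non-empty connected $Y_J$ has more than $c$ vertices.*

*(b) Let $c=2$. Put $c_j=2$ if $Y_j$ contains an edge, and $c_j=1$ otherwise. Write $W_j$ as a sum of $m_j$ copies of a simple $R$-module. Then $M$ admits an Anosov diffeomorphism if and only if, for every $j$, this simple module splits into more than $c_j/m_j$ simple summands over $\mathbb R$.*

*(c) Let $\mathfrak n\cong\mathfrak n^{\mathbb Q}_{\mathcal G,c}$, and choose the adapted identification over $\mathbb Q$. For an $H$-orbit $\kappa=H\lambda$, consider the rational representation of the stabilizer $H_\lambda$ on $V_\lambda\cap V$. Let $r(\kappa)$ be the least number of $\mathbb R$-irreducible summands of one of its isotypic components. Call two orbits adjacent if they contain adjacent components. Then $M$ admits an Anosov diffeomorphism if and only if*

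- *$r(\kappa)\ge2$ for every $\kappa$;*
- *$r(\kappa)>c$ whenever $\kappa$ is adjacent to itself;*
- *$r(\kappa)+r(\kappa')>c$ whenever $\kappa\neq\kappa'$ are adjacent.*

Part (b) answers Question 2 of [DM]. The main theorem of [DM] is the case $c=2$ of part (c), where the third condition follows from the first.

### 1.4 The theorem for all infra-nilmanifolds

Now let $M$ be arbitrary. Let $\mathfrak d$ be the rational Lie algebra of derivations of $\mathfrak n$ that commute with $H$. Let $F_1,\dots,F_s$ be the composition factors, over $\mathbb Q$, of the $\mathfrak d$-module $V$. Call $D\in\mathfrak d_{\mathbb R}$ *balanced* if it has trace zero on each $(F_i)_{\mathbb R}$.

For an automorphism $\varphi$, let $\ell(\varphi)$ be the list of the numbers $\log|\mu|$, where $\mu$ runs over its eigenvalues on $\mathfrak n_{\mathbb C}$. For a derivation $D$, let $\operatorname{re}(D)$ be the list of the real parts of its eigenvalues. Both lists are taken with multiplicity and in non-decreasing order.

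**Theorem 3.** *An infra-nilmanifold admits an Anosov diffeomorphism if and only if some balanced $D\in\mathfrak d_{\mathbb R}$ has no eigenvalue with real part $0$. Moreover:*

*(a) For every admissible $\varphi$ there is a balanced $D$, diagonalizable over $\mathbb R$, with $\operatorname{re}(D)=\ell(\varphi)$.*

*(b) For every balanced $D$ and every $\epsilon>0$ there are an admissible $\varphi$ and $t>0$ with $\|t^{-1}\ell(\varphi)-\operatorname{re}(D)\|<\epsilon$.*

*(c) There is an algorithm which, given the structure constants of $\mathfrak n$ and the matrices of $H$, decides whether $M$ admits an Anosov diffeomorphism.*

*(d) If $\operatorname{Aut}(\mathfrak n_{\mathbb C})$ is connected, then either all or none of the nilmanifolds modeled on $N$ admit an Anosov diffeomorphism.*

Theorem 0 and Cornulier's criterion both require finding an arithmetic object. Theorem 3 replaces this by an open condition on an explicit real vector space. In particular, the proof of Theorem 1 requires no construction of number fields or units.

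The use of anisotropic tori follows [Co]. Producing them by weak approximation is a standard device, used extensively by Prasad and Rapinchuk. The hyperplane-avoidance step in §4 has counterparts in [DD] and [DW].

## 2. Proof of Theorem 3

Let $Z$ be the identity component of the centralizer of $H$ in the algebraic group $\operatorname{Aut}(\mathfrak n)$. It is a $\mathbb Q$-group with Lie algebra $\mathfrak d$, and it has the same invariant subspaces as $\mathfrak d$. We use three standard facts.

**(F1)** There is a Levi decomposition $Z=Z_u\rtimes L$ over $\mathbb Q$, with $Z_u$ unipotent. The group $L$ is an almost direct product $C_0C_1L'$ of a central $\mathbb Q$-split torus, a central $\mathbb Q$-anisotropic torus and a semisimple $\mathbb Q$-group [PR, §2.1]. Accordingly, $\mathfrak d=\mathfrak c_0\oplus\mathfrak c_1\oplus\mathfrak l'\oplus\mathfrak u$.

**(F2)** A semisimple group over $\mathbb Q_p$ has a maximal torus that is defined and anisotropic over $\mathbb Q_p$ [PR, Theorem 6.21].

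**(F3)** If $T\subset\mathrm{GL}_q$ is a $\mathbb Q$-anisotropic torus, then $T(\mathbb R)/T(\mathbb Z)$ is compact [PR, §4.5].

We first show that
$$\{\text{balanced derivations}\}=(\mathfrak c_1\oplus\mathfrak l'\oplus\mathfrak u)_{\mathbb R}.\tag{1}$$
Every $\mathbb Q$-character of $Z$ is trivial on $C_1$, $L'$ and $Z_u$. Applying this to the determinant on $F_i$ gives the inclusion $\supset$.

For the other inclusion it suffices to show that a balanced $X\in(\mathfrak c_0)_{\mathbb R}$ is zero. The group $Z_u$ acts trivially on the simple module $F_i$. The weight spaces of $C_0$ in $F_i$ are rational and $L$-invariant, so $C_0$ acts on $F_i$ by scalars. Hence $X$ vanishes on every $(F_i)_{\mathbb R}$. Being diagonalizable, it vanishes on $V_{\mathbb R}$. It therefore maps each term of the lower central series into the next, so it is nilpotent. Thus $X=0$, proving (1).

**Proof of (a).** Let $D$ act as $\log|\mu|$ on the generalized $\mu$-eigenspace $\mathfrak n_\mu\subset\mathfrak n_{\mathbb C}$ of $\varphi$. It is real and commutes with $H$. It is a derivation because $[\mathfrak n_\mu,\mathfrak n_\nu]\subset\mathfrak n_{\mu\nu}$.

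Choose $m\ge1$ with $\varphi^m\in Z$. The trace of $D$ on $(F_i)_{\mathbb R}$ is $\frac1m\log|\det(\varphi^m|F_i)|$. This determinant is rational and is a product of algebraic units, so it equals $\pm1$. Hence $D$ is balanced.

**Proof of (b).** Write $D=D_1+D'+D_u$ according to (1). The algebra $\mathfrak u$ acts as zero on every composition factor of the $Z$-module $\mathfrak n$. So $D$ and $D_1+D'$ have the same eigenvalues.

Fix a prime $p$ and a torus $T_p\subset L'$ as in (F2). Let $\mathfrak t$ be its Lie algebra over $\mathbb Q_p$, and let $\mathfrak t^{\rm reg}$ be the non-empty open subset on which no root vanishes. The map
$$L'(\mathbb Q_p)\times\mathfrak t^{\rm reg}\to\mathfrak l'_{\mathbb Q_p},\qquad(g,X)\mapsto\operatorname{Ad}(g)X$$
is a submersion, since $[\mathfrak l'_{\mathbb Q_p},X]+\mathfrak t=\mathfrak l'_{\mathbb Q_p}$. Its image $\Omega$ is therefore open and non-empty.

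Since $\mathbb Q$ is dense in $\mathbb R\times\mathbb Q_p$, there are rational elements $X_1\in\mathfrak c_1$ and $X'\in\mathfrak l'\cap\Omega$ arbitrarily close to $D_1$ and $D'$ in the real topology. Choose them so that $X=X_1+X'$ satisfies
$$\|\operatorname{re}(X)-\operatorname{re}(D)\|<\epsilon/2.$$

The connected centralizer $T'$ of $X'$ in $L'$ is defined over $\mathbb Q$ and is $L'(\mathbb Q_p)$-conjugate to $T_p$. It is therefore a $\mathbb Q$-anisotropic torus, and its Lie algebra contains $X'$. Hence $T=C_1T'$ is a $\mathbb Q$-anisotropic torus whose Lie algebra contains $X$.

Define $T(\mathbb Z)$ using a basis of $\mathfrak n$. Its elements are admissible. By (F3), for each $t>0$ we can write $\exp(tX)=\varphi_tk_t$, with $\varphi_t\in T(\mathbb Z)$ and $k_t$ in a fixed compact subset of $T(\mathbb R)$. For each weight $\psi$ of $T$ on $\mathfrak n_{\mathbb C}$,
$$\log|\psi(\varphi_t)|=t\operatorname{Re}d\psi(X)+O(1).$$
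So $t^{-1}\ell(\varphi_t)\to\operatorname{re}(X)$ as $t\to\infty$, which proves (b).

The first assertion of Theorem 3 follows from (a), (b) and Theorem 0.

**Proof of (c).** Linear algebra computes $\mathfrak d$ and the unital associative algebra $P$ generated by its image in $\operatorname{End}(V)$. It also computes the radical $Q$ of $P$, which is the kernel of the trace form. The primitive central idempotents $f$ of $P/Q$ are found by factoring polynomials over $\mathbb Q$.

Each non-zero module $f(Q^iV/Q^{i+1}V)$ is a multiple of a single composition factor of $V$, and every composition factor occurs in this way. So we obtain rational linear equations for the balanced derivations. The statement
$$\exists D\text{ balanced}\quad\forall u\in\mathbb R:\quad\det(D^2+u^2I)\ne0$$
is then a first-order sentence over $\mathbb R$ with rational coefficients. It is decidable by Tarski's theorem [Tar].

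**Proof of (d).** Here $H=1$ and $Z(\mathbb C)=\operatorname{Aut}(\mathfrak n_{\mathbb C})$. By (1) and its proof, a real derivation is balanced if and only if it is killed by the differentials of all $\mathbb Q$-characters of $Z$. A character $\chi$ is defined over $\mathbb Q$ if and only if
$$\chi(\sigma g\sigma^{-1})=\sigma(\chi(g))\quad\text{for all }g\in Z(\mathbb C),\ \sigma\in\operatorname{Aut}(\mathbb C).$$
Changing the lattice changes the semilinear action of each $\sigma$ on $\mathfrak n_{\mathbb C}$ by an element of $Z(\mathbb C)$. Characters are invariant under conjugation, so the $\mathbb Q$-characters do not change. Hence neither do the balanced derivations. ∎

## 3. Graph Lie algebras

Lemma 4 is known from [DW], and Lemma 5 from [DaM, DW]. We include short proofs.

The algebra $\mathfrak n^{\mathbb C}_{\mathcal G,c}$ is graded by multidegrees $e\in\mathbb Z_{\ge0}^S$. Put $|e|=\sum_\alpha e_\alpha$, and let $\mathcal W$ be the set of multidegrees that occur. It contains the unit vectors.

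**Lemma 4.** *Every $e\in\mathcal W$ has connected support and satisfies $1\le|e|\le c$. Conversely, if $|e|\le c$ and the support of $e$ is connected with at least two vertices, then $e\in\mathcal W$.*

*Proof.* The algebra is spanned by brackets $[\alpha_m,[\dots,[\alpha_2,\alpha_1]\dots]]$ of vertices, with $m\le c$. If some $\alpha_i$ with $i\ge2$ is adjacent to no earlier letter, it commutes with all of them and the bracket vanishes. This proves the first assertion.

For the converse, list the vertices with multiplicities $e_\alpha$ so that each letter after the first is adjacent to an earlier one. It suffices to show that the resulting bracket is non-zero in the algebra of the monoid generated by $S$ in which non-adjacent letters commute. Indeed, truncation at class $c$ does not affect degrees at most $c$.

By induction, we must show that $\alpha u\neq u\alpha$ whenever $u\neq0$ is multihomogeneous and involves a neighbour of $\alpha$. For a monomial $v$ containing such a neighbour, let $\nu(v)$ be the number of letters $\alpha$ before the first neighbour of $\alpha$. This is well defined on the monoid, and
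$$\nu(\alpha v)=\nu(v)+1,\qquad\nu(v\alpha)=\nu(v).$$
The map $v\mapsto\alpha v$ is injective, because deleting the first $\alpha$ is also well defined on the monoid. Take a monomial $v$ of $u$ with $\nu(v)$ maximal. Then $\alpha v$ occurs in $\alpha u$ but not in $u\alpha$. ∎

Now suppose $\mathfrak n_{\mathbb C}\cong\mathfrak n^{\mathbb C}_{\mathcal G,c}$, and let $\mathcal A$ be the image of $\operatorname{Der}(\mathfrak n)$ in $\operatorname{End}(V)$. Let $\varepsilon_{\alpha\beta}$ be the matrix unit sending $\beta$ to $\alpha$. Write $\gamma_i$ for the terms of the lower central series of $\mathfrak n_{\mathbb C}$.

**Lemma 5.** *The space $\mathcal A$ is an associative algebra, and $\mathcal A_{\mathbb C}$ is spanned by the $\varepsilon_{\alpha\beta}$ with $\alpha\prec\beta$. If $\mathcal J$ is the radical of $\mathcal A$, then $\mathcal J_{\mathbb C}$ is spanned by those with $\beta\not\prec\alpha$, and*
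$$\mathcal A_{\mathbb C}=\Big(\prod_\lambda\operatorname{End}(V_\lambda)\Big)\oplus\mathcal J_{\mathbb C}.$$
*Every unit of $\mathcal A_{\mathbb C}$ extends to a graded automorphism of $\mathfrak n^{\mathbb C}_{\mathcal G,c}$.*

*Proof.* Let $I\subset\bigwedge^2V_{\mathbb C}$ be spanned by the $\alpha\wedge\beta$ with $\alpha,\beta$ non-adjacent. It is the kernel of the bracket $\bigwedge^2V_{\mathbb C}\to\gamma_2/\gamma_3$, and it generates the defining relations. So $\mathcal A_{\mathbb C}$ is the stabilizer of $I$ in $\mathfrak{gl}(V_{\mathbb C})$.

This stabilizer contains the diagonal matrices, so it is spanned by matrix units. For $\alpha\ne\beta$, the unit $\varepsilon_{\alpha\beta}$ stabilizes $I$ exactly when every vertex outside $\{\alpha,\beta\}$ that is not adjacent to $\beta$ is not adjacent to $\alpha$. This says that $\alpha\prec\beta$. Transitivity of $\prec$ now gives the assertions about the algebra and its radical.

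The unit group of $\mathcal A_{\mathbb C}$ is connected and has Lie algebra $\mathcal A_{\mathbb C}$. It therefore preserves $I$, and its elements extend to automorphisms. ∎

**Lemma 6.** *Adapted identifications exist. If $\mathfrak n\cong\mathfrak n^{\mathbb Q}_{\mathcal G,c}$, one can be chosen over $\mathbb Q$.*

*Proof.* In a finite-dimensional associative algebra over a field of characteristic $0$, any two subalgebras complementary to the radical are conjugate by a unit (Wedderburn–Malcev). Moreover, any finite group of automorphisms preserves some such subalgebra (Taft [Taf]).

The group $H$ acts on $\mathcal A$ by conjugation. Choose an $H$-invariant subalgebra $\mathcal S$ complementary to $\mathcal J$. By Lemma 5, after composing the identification with an automorphism we have $\mathcal S_{\mathbb C}=\prod_\lambda\operatorname{End}(V_\lambda)$. For the standard form this conjugation can be done over $\mathbb Q$.

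Both $H$ and $\operatorname{Aut}(\mathbb C)$ preserve $\mathcal S_{\mathbb C}$, so they permute its primitive central idempotents. These are the projections onto the $V_\lambda$. ∎

Fix any adapted identification, and let $p_\lambda$ be the projection onto $V_\lambda$. The algebras $\bigoplus_\lambda\mathbb Cp_\lambda$ and $\prod_\lambda\operatorname{End}(V_\lambda)$ are stable under $\operatorname{Aut}(\mathbb C)$ and $H$. By descent, they are the complexifications of the $H$-invariant rational algebras $E$ and $\mathcal S=\operatorname{End}_E(V)$. In particular, $E$ is a product of number fields and $\mathcal A=\mathcal S\oplus\mathcal J$.

Every $R$-submodule of $V$ is the image of an $E$-linear projection. Averaging the projection over $H$ makes it $R$-linear. So $V$ is a faithful semisimple $R$-module, and $R$ is semisimple. Its commutant is
$$B=\operatorname{End}_R(V)=\mathcal S^H=\prod_jB_j,$$
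where each $B_j=\operatorname{End}_R(W_j)$ is a simple algebra.

The actions of $H$ and $\operatorname{Aut}(\mathbb C)$ on $\Lambda$ commute. They preserve adjacency, because $\lambda$ and $\mu$ are adjacent exactly when the bracket $V_\lambda\times V_\mu\to\gamma_2/\gamma_3$ is non-zero.

## 4. Proof of Theorem 1

Each $(U_y)_{\mathbb C}$ is stable under the $p_\lambda$, so
$$V_\lambda=\bigoplus_{y\in Y}\big(V_\lambda\cap(U_y)_{\mathbb C}\big).$$
By Lemma 5, we may change the identification by any element of $\prod_\lambda\mathrm{GL}(V_\lambda)$. This does not change the spaces $V_\lambda$. We may therefore assume that each vertex $\alpha\in S$ lies in some $(U_{\pi(\alpha)})_{\mathbb C}$. This defines a surjection $\pi:S\to Y$, and $\Lambda_y$ is the set of components that meet $\pi^{-1}(y)$.

Put
$$\mathfrak a=\Big\{x\in\mathbb R^Y:\sum_{y\in Y_j}(\dim U_y)\,x_y=0\text{ for all }j\Big\},\qquad(\pi_*e)_y=\sum_{\pi(\alpha)=y}e_\alpha.$$

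**Proposition 7.** *$M$ admits an Anosov diffeomorphism if and only if some $x\in\mathfrak a$ satisfies $\langle\pi_*e,x\rangle\ne0$ for all $e\in\mathcal W$.*

*Proof.* **The balanced derivations.** Averaging over $H$ shows that the image of $\mathfrak d$ in $\operatorname{End}(V)$ is $\mathcal A^H=B\oplus\mathcal J^H$. The nilpotent ideal $\mathcal J^H$ kills every composition factor of $V$ as an $\mathcal A^H$-module. These factors are therefore the simple $B$-modules. The space $W_j$ is a non-zero multiple of the unique simple $B_j$-module.

Let $D\in\mathfrak d_{\mathbb R}$ have image $b+z$, with $b\in B_{\mathbb R}$ and $z\in\mathcal J^H_{\mathbb R}$. By the above,
$$D\text{ is balanced}\iff\operatorname{tr}\big(b\,|\,(W_j)_{\mathbb R}\big)=0\text{ for all }j.\tag{2}$$

**Their eigenvalues.** For $a\in\mathcal A_{\mathbb C}$, let $\hat a$ be the graded derivation extending $a$. Passing to the associated graded algebra shows that $D$ has the same eigenvalues as $\hat b+\hat z$.

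Choose integers $n_\lambda$ with $n_\lambda>n_\mu$ whenever $\lambda$ strictly precedes $\mu$. Conjugation by the unit $\sum_\lambda t^{n_\lambda}p_\lambda$ fixes $b$ and sends $z$ to $0$ as $t\to0$. By Lemma 5 and continuity of the characteristic polynomial, $D$ has the same eigenvalues as $\hat b$.

For $x\in\mathbb R^Y$, let $b_x\in B_{\mathbb R}$ act on $U_y$ as the scalar $x_y$. It satisfies the trace conditions in (2) exactly when $x\in\mathfrak a$. The eigenvalues of $\hat b_x$ are the real numbers $\langle\pi_*e,x\rangle$ with $e\in\mathcal W$.

**Sufficiency.** Given $x$ as in the statement, lift $b_x$ to $D\in\mathfrak d_{\mathbb R}$. Then $D$ is balanced and has non-zero real eigenvalues, so Theorem 3 applies.

**Necessity.** Theorems 0 and 3(a) give an invertible balanced $D$ that is diagonalizable over $\mathbb R$. The map $b+z\mapsto b$ is an algebra homomorphism. So $b$ is annihilated by the minimal polynomial of $b+z$, and is also diagonalizable over $\mathbb R$.

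The eigenspaces of $b$ are $R_{\mathbb R}$-submodules. Hence $V_{\mathbb R}$ is a direct sum of simple submodules on each of which $b$ is scalar. Any two decompositions of a semisimple module into simple submodules differ by a module automorphism. Thus $b$ is conjugate to some $b_x$ by a unit of $B_{\mathbb R}$.

By (2), $x\in\mathfrak a$. By Lemma 5, $\hat b_x$ is conjugate to $\hat b$, so it is invertible. ∎

The next lemma transfers connectedness between $\mathcal G$ and $Y$.

**Lemma 8.** *The map $\pi$ sends adjacent vertices to equal or adjacent vertices. If $y,y'$ are adjacent in $Y$, then every $\alpha\in\pi^{-1}(y)$ has a neighbour in $\pi^{-1}(y')$.*

*Proof.* The first assertion follows from the definition of $Y$.

Let $\Theta$ be the group of permutations of $\Lambda$ generated by $H$ and $\tau$. For a $\Theta$-orbit $O$, the idempotent $\sum_{\lambda\in O}p_\lambda$ is real and is central in $R_{\mathbb R}$. It therefore acts on the simple module $U_y$ as $0$ or $1$. Hence $\Lambda_y$ lies in a single orbit. Since $\Lambda_y$ is non-empty and $\Theta$-invariant, it is that whole orbit.

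Choose adjacent components $\lambda\in\Lambda_y$ and $\mu\in\Lambda_{y'}$. The component of $\alpha$ is $\theta\lambda$ for some $\theta\in\Theta$. Then $\theta\mu$ is adjacent to $\theta\lambda$ and belongs to $\Lambda_{y'}$. Choose $\beta\in\theta\mu$ with $\pi(\beta)=y'$. Since $y\neq y'$, we have $\alpha\neq\beta$, and so $\alpha$ and $\beta$ are adjacent. ∎

**End of the proof of Theorem 1.** Let $\delta_j\in\mathbb Z^Y$ be the vector supported on $Y_j$ with coordinates
$$(\delta_j)_y=\frac{\dim U_y}{\gcd\{\dim U_{y'}:y'\in Y_j\}}\qquad(y\in Y_j).$$
The $\delta_j$ are primitive, have disjoint supports, and span $\mathfrak a^\perp$. The coordinates of $\delta_j$ sum to $w_j$.

A real vector space is not a finite union of proper subspaces. By Proposition 7, $M$ therefore has no Anosov diffeomorphism if and only if $\pi_*e\in\mathfrak a^\perp$ for some $e\in\mathcal W$. Since $\pi_*e$ is a non-zero vector of non-negative integers, this means that
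$$\pi_*e=\sum_{j\in J}t_j\delta_j\quad\text{for some }J\ne\emptyset\text{ and integers }t_j\ge1.\tag{3}$$

Suppose (3) holds. Then the vertex set of $Y_J$ is $\pi(\operatorname{supp}e)$, so $Y_J$ is connected by Lemmas 4 and 8. Also $\sum_{j\in J}w_j\le|e|\le c$.

Conversely, suppose that $J\neq\emptyset$, that $Y_J$ is connected, and that $\sum_{j\in J}w_j\le c$. List the vertices of $Y_J$ as $y_1,\dots,y_m$, each after the first adjacent to an earlier one. By Lemma 8 we can successively choose $\alpha_i\in\pi^{-1}(y_i)$ with the same property.

Let $e$ be the unique vector supported on $\{\alpha_1,\dots,\alpha_m\}$ with $\pi_*e=\sum_{j\in J}\delta_j$. Its support is connected, and $|e|=\sum_{j\in J}w_j\le c$. If $m=1$, then $e$ is a unit vector, because $\delta_j$ is primitive. If $m\ge2$, Lemma 4 applies. In both cases $e\in\mathcal W$, so (3) holds. ∎

## 5. Proof of Corollary 2

Let $K\subset\mathbb C$ be a field over which all the $p_\lambda$ are defined, and let $\kappa=H\lambda$. The map $U\mapsto p_\lambda U$ is a bijection from the $R_K$-submodules of $\bigoplus_{\mu\in\kappa}p_\mu V_K$ to the $H_\lambda$-submodules of $p_\lambda V_K$. Its inverse is
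$$U'\mapsto\bigoplus_{h\in H/H_\lambda}hU'.\tag{4}$$
Both maps preserve direct sums and isomorphisms.

**(a)** The computation in Lemma 5 is valid over $\mathbb R$ for $\mathfrak n^{\mathbb R}_{\mathcal G,c}$. Hence $E_{\mathbb R}$, which is isomorphic to the centre of $\mathcal A_{\mathbb R}/\mathcal J_{\mathbb R}$, is isomorphic to $\mathbb R^\Lambda$. So all the $p_\lambda$ are real.

By (4), a simple summand of $(U_y)_{\mathbb C}$ corresponds to a pair $(\lambda,\chi)$, where $\chi$ is an irreducible character of $H_\lambda$. We have $\dim U_y=|H\lambda|\chi(1)$ if the Frobenius–Schur indicator of $\chi$ is $1$, and $\dim U_y=2|H\lambda|\chi(1)$ otherwise.

Since $W_j$ is isotypic over $\mathbb Q$, the simple summands of $(W_j)_{\mathbb C}$ are, up to isomorphism, conjugate under $\operatorname{Aut}(\mathbb C)$. An automorphism $\sigma$ sends $(\lambda,\chi)$ to $(\sigma\lambda,\sigma\circ\chi)$, and $H_{\sigma\lambda}=H_\lambda$. This preserves the orbit size, the degree and the indicator. So all $U_y$ with $y\in Y_j$ have the same dimension, and $w_j=|Y_j|$.

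**(b)** A non-empty connected $Y_J$ with at most two vertices exists exactly when some $Y_j$ is a single vertex or a single edge. This is equivalent to $|Y_j|\le c_j$ for some $j$. Finally, $|Y_j|$ is $m_j$ times the number of real simple summands of the simple module in $W_j$.

**(c)** Apply (4) over $\mathbb Q$ and over $\mathbb R$. Each $W_j$ lies over a single orbit $\kappa_j=H\lambda$ and corresponds to an isotypic component of the $H_\lambda$-module $V_\lambda\cap V$. That component has $|Y_j|$ real irreducible summands, and $\Lambda_y=\kappa_j$ for all $y\in Y_j$. Thus distinct $y\in Y_i$ and $y'\in Y_j$ are adjacent exactly when $\kappa_i$ and $\kappa_j$ are.

It follows that $Y_j$ is connected exactly when $|Y_j|=1$ or $\kappa_j$ is adjacent to itself. For $i\neq j$, the graph $Y_{\{i,j\}}$ is connected exactly when $\kappa_i$ and $\kappa_j$ are adjacent. If in addition $\kappa_i=\kappa_j$, then $Y_i$ is already connected. Finally, if $Y_J$ is connected and $|J|\ge2$, then $J$ contains a pair $i\ne j$ with $\kappa_i,\kappa_j$ adjacent. So the condition in (a) reduces to the three stated conditions. ∎

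## 6. Two examples

By [DM, Theorem 5.1], a finite cyclic subgroup of $\operatorname{Aut}(\mathfrak n)$ whose generator has eigenvalue $1$ is the rational holonomy group of an infra-nilmanifold. We use this in both examples.

**Example 9 (holonomy interacts with the Galois action).** Let $\mathcal G$ be the cycle on $\mathbb Z/n$, with $n\ge5$. Its coherent components are single vertices. Let $a$ and $b$ divide $n$, and let $K$ be a real cyclic number field of degree $a$.

Let $\operatorname{Gal}(K/\mathbb Q)$ act semilinearly on $\mathfrak n^K_{\mathcal G,c}$, permuting the vertices as the rotation group of order $a$. Let $\mathfrak n$ be the rational form of fixed points. The rotation group $H$ of order $b$ preserves $\mathfrak n$ and fixes the sum of the vertices. So $(\mathfrak n,H)$ comes from an infra-nilmanifold $M$ modeled on $N_{\mathcal G,c}$.

The $H$-orbits of vertices span pairwise non-isomorphic simple modules. Hence $Y=\mathbb Z/(n/b)$, with consecutive elements adjacent. The $Y_j$ are the orbits of the Galois group, which acts on $Y$ as the rotation group of order $a/\gcd(a,b)$.

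If $a\mid b$, these orbits are points. Otherwise the only non-empty connected $Y_J$ is $Y$ itself, since no proper arc is invariant under a non-trivial rotation. Therefore
$$M\text{ admits an Anosov diffeomorphism}\iff a\nmid b\ \text{ and }\ c<n/b.$$
For instance, take $n=a=6$ and $c=2$, so that $\dim M=12$. Rotation holonomy of order $2$ allows an Anosov diffeomorphism, while rotation holonomy of order $3$ does not.

**Example 10 (counting real summands is not enough).** Let $K=\mathbb Q(\sqrt[4]2)$, and let $x\mapsto x'$ be its non-trivial automorphism. Put $V=K^2$. Then $V_{\mathbb C}=\bigoplus_\lambda V_\lambda$, with $\lambda$ running over the four embeddings of $K$.

Let $\mathfrak n$ be the free $c$-step nilpotent rational Lie algebra on $V$, modulo the ideal generated by the rational points of the Galois-stable subspace $\bigoplus_\lambda\bigwedge^2V_\lambda$. It is a rational form of $\mathfrak n^{\mathbb C}_{\mathcal G,c}$, where $\mathcal G$ is the complete four-partite graph with parts of size two.

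The map $h(x,y)=(-y',x')$ extends to an automorphism of order $4$. It swaps the two real embeddings $\lambda_1,\lambda_2$ and the two non-real embeddings $\lambda_3,\lambda_4$. For $0\ne z\in[V_{\lambda_1},V_{\lambda_3}]$, the vector $z+hz$ is non-zero and fixed by $h$. So $H=\langle h\rangle$ is realized by an infra-nilmanifold $M$.

Here $R=K\oplus Kh$ is a quaternion algebra over $\mathbb Q(\sqrt2)$, with $R_{\mathbb R}\cong M_2(\mathbb R)\times\mathbb H$. The module $V$ is free of rank one over $R$. Thus $k=1$, and $Y$ is a triangle whose modules have dimensions $2,2,4$. So $w_1=4$, although $|Y|=3$.

By Theorem 1, $M$ admits an Anosov diffeomorphism exactly when $c\le3$. Counting real irreducible summands, as in the criteria of [Po, DD, DM], would give the wrong answer for $c=3$.
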